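\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\T}{{\cal T}}
\newcommand{\Res}{\mathop{\rm Res}}

\title{$\N=2$ Heterotic Strings and $T\bar T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the leading interaction between left and right-movers in $1+1$ dimensional vacua of the $(0,2)$ heterotic string, for arbitrary winding and excitation level and exactly in $\alpha'$. The integrand of the sphere four-point function is a total derivative with a finite boundary term. In the symmetric product CFT of the free theory, this term gives a double-trace $T\bar T$ deformation, a current-current deformation, and a shift of the vacuum energy. All three are proportional to one parameter, set by the orientation of the target-space complex structure relative to the $1+1$ dimensional plane. This establishes, at order $g_s^2$, a corrected form of the $T\bar T$ proposal of Giveon, Hashimoto and Kutasov. For the orientation that they used, the interaction vanishes.
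\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we determine how left and right-moving states interact in the $1+1$ dimensional vacua of the $(0,2)$ heterotic string \cite{OV1,OV2}. Giveon, Hashimoto and Kutasov \cite{GHK1} showed that on a circle of radius $R$ the free theory is described by the CFT
\begin{equation}\label{sym}
(\M_L)^{N_L}/S_{N_L}\times(\M_R)^{N_R}/S_{N_R}~.
\end{equation}
Here $\M_L$ and $\M_R$ are copies of the holomorphic $c=24$ CFT $\M$ used on the worldsheet, and $N_L$, $N_R$ are the total windings of strings and anti-strings. In \cite{GHK2} they matched correlation functions within each factor. They also proposed that string interactions couple the two factors by a $T\bar T$ deformation \cite{SZ,CNST} of strength $\sim g_s^2\alpha'$, and left the derivation open.

We will derive the coupling from the worldsheet. For $R^2>\alpha'$, the two-body part of the Hamiltonian at order $g_s^2$ is
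\begin{equation}\label{main}
\boxed{\;\delta H=\frac{\kappa g_s^2}{8\pi}\left[\frac1R\,Q^a\bar Q^a-\frac{\alpha'}{R^3}(L_0-N_L)(\bar L_0-N_R)-\frac R{\alpha'}N_LN_R\right].\;}
\end{equation}
The operators $L_0,\bar L_0$ and $Q^a,\bar Q^a$ are the Virasoro and Kac-Moody zero modes of the two factors in \eqref{sym}. The constant $\kappa$ depends on the complex structure $\I$ that defines the $\N=2$ algebra. If $\I^2=\sigma=\pm1$, and $q$ is the component of $\I$ along the $1+1$ dimensional plane, then
\begin{equation}\label{kappa}
\kappa=\sigma-q^2~.
\end{equation}
Equation \eqref{main} holds for all states and has no $\alpha'$ corrections. Its second term is the proposed $T\bar T$ deformation. The first term was not part of the proposal, and it dominates over $T\bar T$ at low energies. The vacuum of \cite{GHK1} has $\sigma=q=1$, so there the whole interaction is absent at this order.

Several earlier results bear on \eqref{main}. For generic momenta in $2+2$ dimensions the four-point amplitude vanishes \cite{OV1,OV2}; see \cite{Kaidi} for a recent extension to higher multiplicity in a related model. Kutasov and Martinec, working mostly with the $(1,2)$ string, found a free action for the massless scalars in \cite{KM1}, and the Nambu-Goto action in \cite{KM2}. The first paper has $q^2=\sigma$ and the second $q=0$, so \eqref{kappa} reconciles them. A Wess-Zumino term for more general orientations was noted in \cite{KM2}. The factor $1-q^2$ is known from the principal chiral model with such a term \cite{HLT}, which will serve as a check. We do not know of an earlier calculation of the left-right interaction of winding states.

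The mechanism that we use is also known in other settings. Total derivatives on the worldsheet give finite boundary terms when an intermediate state has zero momentum, as for contact interactions and D-term masses \cite{GS,DIS,ADS}. For another recent example of self-dual amplitudes that survive on special kinematics, see \cite{GLSSW}.

The paper is organized as follows. In section \ref{noncomp}, we reduce the sphere amplitude to a residue of the left-moving correlator, and evaluate it for the massless scalars. In section \ref{comp}, we compute the residue for arbitrary states on the circle, and turn it into an energy shift. Section \ref{check} compares the answer with field theory. In section \ref{spacetime}, we obtain \eqref{main} and describe its effect on the spectrum and symmetries of \eqref{sym}. Section \ref{discuss} lists what remains open. The appendices contain the right-moving correlator and the treatment of picture changing.

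\section{Non-compact theory}\label{noncomp}

We follow the conventions of \cite{GHK1}. The right-movers are four bosons $x^\mu$ and fermions $\bar\psi^\mu$, with metric $\eta={\rm diag}(-1,-1,1,1)$. Their $\N=2$ algebra is defined by a real antisymmetric tensor $\I^{\mu\nu}$ with $\I^\mu{}_\rho\I^\rho{}_\nu=\sigma\delta^\mu_\nu$. The left-movers are $x^\mu$ and a unitary holomorphic CFT $\M$ with $c=24$, for example a Niemeier CFT. A left-moving null current in the $(x^0,x^3)$ plane is gauged, and physical momenta lie in the plane $(x^1,x^2)=(t,x)$.

As in \cite{KM2}, we allow any orientation of $\I$ relative to this plane,\footnote{If the null vector is not an eigenvector of $\I$, shifting momenta along it affects the right-movers. The condition $p_0=p_3=0$ is then part of the definition of the reduction. In the vacuum of \cite{GHK1} it is an eigenvector, and no such choice is involved.} and define $q=\I^{12}$. An example with $\sigma=1$ is
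\begin{equation}\label{theta}
\I^{12}=\I^{03}=\cos\theta~,\qquad \I^{02}=-\I^{13}=\sin\theta~,\qquad \kappa=\sin^2\theta~.
\end{equation}
The choice of \cite{GHK1} is $\theta=0$.

Let $\bar X^\mu$ be the right-moving part of $x^\mu$, rescaled so that $\bar X^\mu(\bar z)\bar X^\nu(0)\sim-\eta^{\mu\nu}\ln\bar z$. The corresponding momentum is $k=\sqrt{\alpha'/2}\,p$. We take all momenta to be incoming, and write
\begin{equation}
s_{ij}=k_i\cdot k_j~,\qquad c_{ij}=k_{i\mu}\I^{\mu\nu}k_{j\nu}~.
\end{equation}
In the $(-1,-1)$ picture, the physical vertex operators are
\begin{equation}\label{vertex}
c\bar c\,e^{-\bar\varphi_+-\bar\varphi_-}\,U~,\qquad U=V(z)\,e^{ik\cdot\bar X(\bar z)}~,\qquad k^2=0~,
\end{equation}
where $V$ is a left-moving Virasoro primary of dimension one. Thus $U$ is a primary of dimension $(1,0)$. In the $(0,0)$ picture the exponential is replaced by (see appendix \ref{appA})
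\begin{equation}\label{W}
W=\left[i\,l\cdot\bar\partial\bar X+(k\cdot\bar\psi)(l\cdot\bar\psi)\right]e^{ik\cdot\bar X}~,\qquad l^\nu=k_\mu\I^{\mu\nu}~.
\end{equation}
We use the standard tree-level rules \cite{OV1,OV2}, in which the $U(1)$ ghosts and moduli contribute a constant. The effect of $U(1)$ instantons is included in the choice of $\I$ \cite{KM2}. The right-moving three-point function is then $c_{12}$.

In the non-compact theory, the states are massless scalars $\phi^a$, one for each current $J^a$ of $\M$. We normalize the currents as $J^a(z)J^b(0)\sim\delta^{ab}/z^2+if^{abc}J^c/z$, and denote their Lie algebra by $G$. We normalize $g_s$ so that, for canonical kinetic terms, the cubic coupling is
\begin{equation}\label{cubic}
{\cal L}_3=\frac{g_s}6f^{abc}\I^{\mu\nu}\phi^a\partial_\mu\phi^b\partial_\nu\phi^c~.
\end{equation}

In $1+1$ dimensions, each null momentum has $E=p$ (left-moving) or $E=-p$ (right-moving), and the two types are separately conserved. Three non-zero null momenta that sum to zero are parallel, so $c_{12}=0$ and all three-point amplitudes vanish. At four points, either all momenta are parallel, or there are two of each type. The first amplitude vanishes, as we show in appendix \ref{appB}. For the second, let $1$ and $2$ be an incoming left and right-mover. Then
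\begin{equation}\label{kin}
\begin{gathered}
k_3=-k_1~,\qquad k_4=-k_2~,\qquad s_{13}=c_{13}=c_{24}=0~,\\
s\equiv s_{12}=s_{34}=-\alpha'E_1E_2~,\qquad c_{12}=c_{34}=c_{41}=-qs~.
\end{gathered}
\end{equation}

The channel $(13)(24)$ carries exactly zero momentum, so boundary terms in it cannot be removed by analytic continuation. We must therefore distribute the picture changing operators correctly. The standard rule \cite{Sen}, which we apply to both superghost systems, is that near a degeneration each side carries the operators it would need as a separate amplitude. The states passing through the neck are then in the $(-1,-1)$ picture. Taking $1,2$ in the $(-1,-1)$ picture and $3,4$ in the $(0,0)$ picture satisfies this rule in the channel $(13)(24)$. Appendix \ref{appB} shows that any other such assignment gives the same answer.

We place the operators $1,3,4,2$ at $0,z,1,\infty$, and define $\A_L$ by
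\begin{equation}\label{AL}
\langle U_2(\infty)U_4(1)U_3(z,\bar z)U_1(0)\rangle=\A_L(z)\,\bar z^{s_{13}}(1-\bar z)^{s_{34}}~.
\end{equation}
The $U$'s have unit two-point functions, and the momentum conservation delta function is omitted. With $S=1+i(2\pi)^2\delta^2(\sum p_i)\T$ and $d^2z=2\,d{\rm Re}z\,d{\rm Im}z$, the amplitude is
\begin{equation}\label{amp}
\T=-\frac{g_s^2}{2\pi\alpha'}\int d^2z\,\A_L(z)\A_R(\bar z)~,
\end{equation}
where
\begin{equation}\label{AR}
\A_R=\bar z^{s_{13}}(1-\bar z)^{s_{34}}\left[\frac{c_{31}c_{41}}{\bar z}-\frac{c_{31}c_{34}}{\bar z(1-\bar z)}-\frac{c_{34}c_{41}}{1-\bar z}+\frac{\sigma s_{34}(s_{34}-1)}{(1-\bar z)^2}\right].
\end{equation}
Both \eqref{AR} and the constant in \eqref{amp} are derived in appendix \ref{appA}.

For the momenta \eqref{kin}, the right-moving factor is regular at $\bar z=0$, and is a total derivative:
\begin{equation}\label{F}
\A_R=\bar\partial F~,\qquad F=s\left[q^2(1-\bar z)^s-\sigma(1-\bar z)^{s-1}\right],\qquad F(0)=-\kappa s~.
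\end{equation}
Since \eqref{AL} is single valued, $\A_L$ is $(1-z)^s$ times a rational function, with poles only at $0$, $1$, $\infty$. The integrand of \eqref{amp} is therefore $\bar\partial(\A_LF)$, and we need only the boundary terms at these three points.

On a circle $|1-z|=r$, the contour integral of $\A_LF$ is a combination of $r^{2s}$ and $r^{2s-2}$. As $s<0$, there is no contribution from $r\to\infty$. For $r\to0$ we get pure power divergences, with no finite part. These are the usual ones above threshold, and are removed by analytic continuation in $s$. On the remaining circle, $|z|=\epsilon$, we substitute $\bar z=\epsilon^2/z$ in the Taylor series of $F$, and find
\begin{equation}
\int d^2z\,\bar\partial(\A_LF)=-2\pi\oint_{|z|=\epsilon}\frac{dz}{2\pi i}\A_LF=-2\pi F(0)\Res_{z=0}\A_L+O(\epsilon^2)~.
\end{equation}
The limit $\epsilon\to0$ exists, and gives
\begin{equation}\label{res}
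\T=\kappa g_s^2E_1E_2\,\Res_{z=0}\A_L~.
\end{equation}

For four scalars, $\A_L$ is $(1-z)^s$ times the four-point function of the currents. The singular part of the latter at $z=0$ is $\delta^{a_1a_3}\delta^{a_2a_4}/z^2+f^{a_1a_3e}f^{a_2a_4e}/z$. Hence
\begin{equation}\label{scalars}
\T=\kappa g_s^2E_1E_2\left(f^{a_1a_3e}f^{a_2a_4e}+\alpha'E_1E_2\,\delta^{a_1a_3}\delta^{a_2a_4}\right).
\end{equation}

Two comments on this calculation are in order:
\begin{itemize}
\item Equation \eqref{res} is compatible with the vanishing of the amplitude in $2+2$ dimensions. For $s_{13}\neq0$, the boundary term at $z=0$ is multiplied by $\epsilon^{2s_{13}}$. Discarding it by analytic continuation amounts to including a massless exchange, proportional to $c_{13}c_{24}/s_{13}$. In the reduced theory $s_{13}$ is identically zero. The state that would be exchanged is a zero mode, and its couplings $c_{13}$, $c_{24}$ vanish. We will see the same thing in field theory in section \ref{check}.
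\item For $\theta=0$ in \eqref{theta}, $l=\pm k$ and \eqref{W} reduces to $\pm\bar\partial e^{ik\cdot\bar X}$. This is the pure gauge vertex operator of \cite{GHK1}. For $\kappa\neq0$, $l$ has components along $x^0$, $x^3$, and $W$ is not a total derivative.
\end{itemize}

\section{Compact theory}\label{comp}

We now take $x$ to be periodic with radius $R$. The derivation of \eqref{res} used only the right-moving momenta and the single-valuedness of \eqref{AL}, so it continues to hold. What remains is to compute the residue.

\subsection{Spectrum}

A state with momentum $n$ and winding $w$ has
\begin{equation}\label{pLR}
p_L=\frac nR-\frac{wR}{\alpha'}~,\qquad p_R=\frac nR+\frac{wR}{\alpha'}~,\qquad E=|p_R|~.
\end{equation}
By the no-ghost theorem \cite{GT}, the physical states with given $(n,w)$ and $E\neq0$ form a copy of the dimension $\Delta=1+nw$ subspace of $\M$, with the same action of $G$. We call them strings if $p_R>0$ and anti-strings if $p_R<0$. For an anti-string we write the charges as $(-\bar n,-\bar w)$.

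For $R^2>\alpha'$, strings have $w\geq0$ and anti-strings have $\bar w\geq0$. A string with $w>0$ is a state in the $\mathbb{Z}_w$ twisted sector of the first factor in \eqref{sym}, with $L_0-w=n$ \cite{GHK1}. The operators with $w=0$ are interpreted in \cite{GHK1} as symmetry generators. The calculation below also covers them as external states, but does not rely on them.

The momentum $k$ in section \ref{noncomp} is now $\sqrt{\alpha'/2}\,(E,p_R)$. Thus \eqref{kin} describes a string and an anti-string, each of which keeps its energy.

\subsection{Interactions I: Amplitudes}\label{amplitudes}

According to \eqref{AL}, $\Res_{z=0}\A_L$ is the coefficient of $z^{-1}\bar z^0$ in the four-point function. It comes from operators of dimension $(1,0)$ in the OPE $U_3(z)U_1(0)$. These operators have zero energy, since $k_1+k_3=0$.\footnote{The simple pole in the OPE of two physical operators is the Lie bracket of Borcherds \cite{Bor}. Its role for BPS states is discussed in \cite{HM}, and for $\N=2$ strings in \cite{KM2,Kaidi}.}

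Let ${\cal C}$ be the compact part of the worldsheet CFT, made of the circle and $\M$. It is unitary, and its only operator of dimension $(0,0)$ is the identity. The zero-energy operators of dimension $(1,0)$ are therefore $\partial t$ and the holomorphic currents of ${\cal C}$. We choose a basis $\J^M$ of them such that
\begin{equation}
\langle\J^M(z)\J^N(0)\rangle=\frac{h^{MN}}{z^2}~,\qquad h={\rm diag}(-1,1,\cdots,1)~,
\end{equation}
with $\J^0\propto\partial t$. We denote their zero modes by $Q^M$. In particular, $Q^0=\sqrt{\alpha'/2}\,E$.

Let $U$, $U'$ be two operators of the form \eqref{vertex} with opposite momenta $k$, and set $(U',U)=z^2\langle U'(z)U(0)\rangle$. The three-point function of $U$, $U'$ and $\J^M$ is fixed by conformal invariance up to a constant, as all three are primaries of dimension $(1,0)$. The constant is determined by the pole that defines the charge $Q^M$:
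\begin{equation}
\langle\J^M(u)U'(z')U(z)\rangle=\frac{(U',Q^MU)}{(z'-z)^2}\left(\frac1{u-z}-\frac1{u-z'}\right).
\end{equation}
Two limits of this equation are
\begin{equation}
\begin{split}
\langle\J^M(\infty)U_3(z)U_1(0)\rangle&=-\frac1z\,(U_3,Q^MU_1)~,\\
\langle U_2(\infty)U_4(1)\J^N(0)\rangle&=(U_4,Q^NU_2)~.
\end{split}
\end{equation}
Summing over the intermediate currents, we get
\begin{equation}
\Res_{z=0}\A_L=-h_{MN}(U_3,Q^MU_1)(U_4,Q^NU_2)~.
\end{equation}
Since $U_3$ and $U_4$ are the conjugates of the outgoing states, the right hand side is a matrix element of an operator on the two-string Hilbert space. Equation \eqref{res} becomes
\begin{equation}\label{Omega}
\T=-\kappa g_s^2E_1E_2\,\Omega~,\qquad \Omega=h_{MN}\,Q^M\otimes Q^N~.
\end{equation}
No assumption was made about the winding or the excitation level of the four states.

For $R^2\neq\alpha'$, the holomorphic currents of ${\cal C}$ are $\partial x$ and the $J^a$. Indeed, an operator with $p_R=0$ and $(n,w)\neq(0,0)$ has dimension at least $|nw|\geq1$, and $|nw|=1$ requires $R^2=\alpha'$. The currents $\partial t$ and $\partial x$ contribute $\frac{\alpha'}2(p_{L,1}p_{L,2}-E_1E_2)$ to $\Omega$. When we substitute \eqref{pLR}, the terms that mix momentum and winding cancel, and we are left with
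\begin{equation}\label{OmegaR}
\Omega=Q^a\otimes Q^a-\frac{\alpha'}{R^2}\,n\bar n-\frac{R^2}{\alpha'}\,w\bar w~.
\end{equation}
For $w=\bar w=0$ this reproduces \eqref{scalars}. At $R^2=\alpha'$ one must add the two charged currents of the enhanced $SU(2)$.

If $\M$ is a Niemeier CFT, we can also turn on Wilson lines and move on the Narain moduli space of $\Gamma^{25,1}$. Nothing in the derivation of \eqref{Omega} changes. Let $\gamma_1,\gamma_2\in\Gamma^{25,1}$ be the charges of the string and anti-string. The Cartan currents contribute $\gamma_1\cdot\gamma_2+\frac{\alpha'}2p_{R,1}p_{R,2}$, so
\begin{equation}\label{narain}
\Omega=\gamma_1\cdot\gamma_2-\alpha'E_1E_2+\sum_\rho Q_\rho\otimes Q_\rho^\dagger~.
\end{equation}
The sum runs over lattice vectors with $\rho^2=2$ and $p_R=0$, and $Q_\rho$ is the zero mode of the corresponding current. At a generic point there are no such vectors, and $\Omega$ is diagonal. The single formula \eqref{narain} covers all twenty four Niemeier theories and the region between them.

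\subsection{Interactions II: Energy shifts}

On a circle, interactions shift the energy levels and mix degenerate states. A connected amplitude of genus $h$ with $m$ legs scales as $g_s^{m-2+2h}$. Since the three-point amplitudes vanish, there is no effect at order $g_s$. At order $g_s^2$, the only connected amplitude that involves more than one string is the sphere four-point function. It therefore gives the full two-body part of the effective Hamiltonian on each degenerate level.

To convert $\T$ to an energy, we normalize each external state with a factor $(2E\cdot2\pi R)^{-1/2}$, and replace the spatial momentum delta function by the volume $2\pi R$. Comparing with $S=1-2\pi i\,\delta(E_f-E_i)\,\delta H$, we find for a string and an anti-string
\begin{equation}\label{dH}
\delta H=-\frac{\T}{8\pi R\,E_1E_2}=\frac{\kappa g_s^2}{8\pi R}\,\Omega~.
\end{equation}
For two strings, or two anti-strings, the shift vanishes by appendix \ref{appB}.

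\section{Comparison to field theory}\label{check}

In this section, we check the two terms in \eqref{scalars} against spacetime actions. Consider first
\begin{equation}\label{pcm}
{\cal L}=-\frac12(\partial\phi^a)^2+\frac{qg_s}6f^{abc}\epsilon^{\alpha\beta}\phi^a\partial_\alpha\phi^b\partial_\beta\phi^c+\frac{\sigma g_s^2}{24}\left(f^{abe}\phi^a\partial_\alpha\phi^b\right)^2+\cdots~,
\end{equation}
with $\epsilon^{12}=1$. The cubic term is the reduction of \eqref{cubic}. For $\sigma=1$, \eqref{pcm} is the expansion of the principal chiral model with a Wess-Zumino term, and $q=\pm1$ is the WZW model. For $\sigma=-1$ the curvature has the opposite sign.

Define $f_s=f^{a_1a_2e}f^{a_3a_4e}$, $f_t=f^{a_1a_3e}f^{a_2a_4e}$ and $f_u=f^{a_1a_4e}f^{a_2a_3e}$. The Jacobi identity is $f_s+f_u=f_t$. The quartic vertex and the exchanges in the channels $(12)$, $(14)$ give
\begin{equation}
\begin{split}
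\T_{\rm contact}&=\frac{\sigma g_s^2}3E_1E_2\,(f_s+2f_t+f_u)=\sigma g_s^2E_1E_2f_t~,\\
\T_{\rm exchange}&=-q^2g_s^2E_1E_2\,(f_s+f_u)=-q^2g_s^2E_1E_2f_t~.
\end{split}
\end{equation}
The exchange in the channel $(13)$ has zero momentum and vanishing vertices. Hoare, Levine and Tseytlin \cite{HLT} showed that it drops out both with the $i\epsilon$ prescription and with a small mass as regulator. The sum is thus $\kappa g_s^2E_1E_2f_t$, as in their eq.~(2.39). This agrees with the first term of \eqref{scalars}, including its sign and normalization. Only the cubic coupling was used as input in the string calculation, so the agreement of the quartic term is an independent test.

The action \eqref{pcm} also shows what happens to the zero mode on the circle. Let $\phi_0^a(t)$ be the constant part of $\phi^a$. After an integration by parts, its cubic coupling to the other modes is proportional to $qg_s\dot\phi_0^a(Q^a-\bar Q^a)$, up to oscillating terms. Here $Q^a$, $\bar Q^a$ are the charges of the left and right-moving quanta. These are constant at this order, so they do not accelerate $\phi_0$, and it is consistent to set its average velocity to zero. A non-zero velocity is a different worldsheet background, one of the deformations $\phi^j\propto t$ of \cite{GHK1}. Thus \eqref{dH} is the energy shift in a fixed background, and does not include any kinetic energy of the zero modes.

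Next, consider the Nambu-Goto action for the Cartan scalars,
\begin{equation}\label{NG}
{\cal L}=-\frac1{2\pi\lambda}\sqrt{-\det\left(\eta_{\alpha\beta}+2\pi\lambda\,\partial_\alpha\phi^j\partial_\beta\phi^j\right)}~.
\end{equation}
Its tree amplitude is $\T=16\pi\lambda E_1^2E_2^2\,\delta^{j_1j_3}\delta^{j_2j_4}$, with no reflection or annihilation (see e.g. \cite{DFG}). The second term of \eqref{scalars} has exactly this form, with
\begin{equation}\label{lambda}
\lambda=\frac{\kappa g_s^2\alpha'}{16\pi}~.
\end{equation}
For $\kappa=0$, \eqref{NG} becomes free and \eqref{pcm} becomes the WZW model. In both cases left and right-movers decouple, as they do in \eqref{res}.

\section{Spacetime theory}\label{spacetime}

We can now assemble the interaction in the CFT \eqref{sym}. In a multi-string state, \eqref{dH} is summed over all pairs of a string $i$ and an anti-string $j$. Each term of \eqref{OmegaR} is a product of additive charges, and for the strings
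\begin{equation}
\sum_iQ_i^a=Q^a~,\qquad\sum_iw_i=N_L~,\qquad\sum_in_i=L_0-N_L~.
\end{equation}
The anti-strings satisfy the same relations with barred operators and $N_R$. The sum over pairs therefore factorizes, and gives \eqref{main}. We next interpret its three terms.

The first factor in \eqref{sym} has central charge $24N_L$, so its energy on the cylinder is ${\cal E}_L=(L_0-N_L)/R$. Similarly, ${\cal E}_R=(\bar L_0-N_R)/R$. The $T\bar T$ deformed spectrum \cite{SZ,CNST} is
\begin{equation}
\begin{split}
{\cal E}(\lambda)&=\frac R\lambda\left(\sqrt{1+\frac{2\lambda}R({\cal E}_L+{\cal E}_R)+\frac{\lambda^2}{R^2}({\cal E}_L-{\cal E}_R)^2}-1\right)\\
&={\cal E}_L+{\cal E}_R-\frac{2\lambda}R{\cal E}_L{\cal E}_R+O(\lambda^2)~.
\end{split}
\end{equation}
The first order term is the second term of \eqref{main}, with $\lambda$ given by \eqref{lambda}. Thus all twisted sectors feel the same $T\bar T$ coupling as the massless scalars. It involves the total stress tensors, as proposed in \cite{GHK1}. The sign is the one that leads to Hagedorn growth precisely when $\kappa>0$, i.e. for $\sigma=1$ and $|q|<1$.

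The first term of \eqref{main} is the first order shift due to a current-current perturbation $J^a\bar J^a$ of \eqref{sym}. It cannot be absorbed into $T\bar T$. For example, take a string and an anti-string with $w=\bar w=1$ and $\Delta=1$. They have ${\cal E}_L={\cal E}_R=0$, so $T\bar T$ does not affect them. Let $\M$ be a Niemeier CFT, and let both states lie in the adjoint of one simple factor of $G$, with Coxeter number $h_G$. Then $Q^a\bar Q^a$ equals $-2h_G$ on the singlet and $2$ on the representation of highest weight, so the level splits. For the Leech lattice the currents are abelian, and the term is $\vec p\cdot\vec{\bar p}/R$ in terms of the lattice momenta. For the monster module there are no currents, and it is absent.

The third term of \eqref{main} is linear in $R$. It changes the vacuum energy of the sector $(N_L,N_R)$ to
\begin{equation}
\frac R{\alpha'}\left(N_L+N_R-\frac{\kappa g_s^2}{8\pi}N_LN_R\right).
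\end{equation}
It is the image of the $T\bar T$ term under T-duality, which exchanges the last two terms of \eqref{OmegaR}. It competes with the free term when $N_L,N_R\sim1/g_s^2$, the scale suggested in \cite{GHK1} for the total number of strings.

Equation \eqref{main} also determines the effect of the two-body interaction on the symmetries. The free theory has independent charges $Q^a$ and $\bar Q^a$, but the worldsheet has only one copy of $G$. In \cite{GHK1} it was asked how to see this in spacetime. From \eqref{main},
\begin{equation}
[Q^b,\delta H]=-[\bar Q^b,\delta H]=\frac{i\kappa g_s^2}{8\pi R}f^{bac}Q^c\bar Q^a~.
\end{equation}
For non-abelian $G$ and $\kappa\neq0$, the current-current term preserves only the sum $Q^b+\bar Q^b$, which is the worldsheet charge. The same term identifies the current algebras of $\M_L$ and $\M_R$. Since Niemeier lattices are distinguished by their root systems, it has no analog for two different Niemeier CFT's.

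The remaining degeneracies of the free theory are not lifted by $\delta H$. It depends on the left-moving state only through $N_L$, $L_0$ and $Q^a$, so it commutes with every left-moving operator that commutes with these. In particular, it does not split or join strings, and does not distinguish different partitions of $N_L$. If $N_L$ or $N_R$ is zero, it vanishes.

\section{Discussion}\label{discuss}

In this paper, we computed the two-body interaction of the $1+1$ dimensional $(0,2)$ heterotic string at order $g_s^2$. It is given by \eqref{Omega} and \eqref{dH}, for any unitary holomorphic $\M$, any radius, and any orientation of the complex structure. The right-movers supply the coefficient $\kappa$, and the left-movers supply the operator $\Omega$.

The $T\bar T$ proposal of \cite{GHK1} thus needs two modifications. The interaction is present only if $q^2\neq\sigma$, which excludes the vacuum considered there. When it is present, $T\bar T$ comes with a current-current term and a vacuum energy, with fixed relative coefficients.

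Our results leave several questions open:
\begin{itemize}
\item We worked to first order in the $T\bar T$ coupling. We have not shown that higher orders complete \eqref{main} to a solvable flow, or that left and right-movers decouple to all orders for $\kappa=0$.
\item The torus two-point function is also of order $g_s^2$. It shifts the energies of individual strings and does not contribute to the two-body term. We have not computed it.
\item Equation \eqref{res} uses little about the left-movers, and we expect it to hold for the $(1,2)$ string as well. It would be interesting to compute the residue there, including the Ramond sector, and compare with the Green-Schwarz action of \cite{KM2}.
\item In the $2+1$ dimensional vacua the momentum transfer is a continuous variable, so the analysis of boundary terms will be different.
\end{itemize}

\appendix

\section{The right-moving correlator}\label{appA}

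In this appendix we derive \eqref{W}, \eqref{AR} and the constant in \eqref{amp}. We take $\bar\psi^\mu(\bar z)\bar\psi^\nu(0)\sim\eta^{\mu\nu}/\bar z$, and use the real basis of supercurrents
\begin{equation}
G^{(1)}=i\bar\psi\cdot\bar\partial\bar X~,\qquad G^{(2)}=i\bar\psi_\mu\I^{\mu\nu}\bar\partial\bar X_\nu~.
\end{equation}
Acting on $e^{ik\cdot\bar X}$ with $G^{(1)}_{-1/2}$ gives $k\cdot\bar\psi\,e^{ik\cdot\bar X}$. Acting on this with $G^{(2)}_{-1/2}$ gives \eqref{W}; there is no double contraction, since $k\cdot l=0$. The vectors $l_i$ satisfy
\begin{equation}
l_i\cdot k_j=c_{ij}~,\qquad l_i\cdot l_j=-\sigma s_{ij}~.
\end{equation}

In the correlator of $W_3$, $W_4$ and two exponentials, we factor out $\prod_{i<j}\bar z_{ij}^{s_{ij}}$. The bosons then contribute
\begin{equation}\label{bos}
\Big(\sum_{j\neq3}\frac{c_{3j}}{\bar z_{3j}}\Big)\Big(\sum_{j\neq4}\frac{c_{4j}}{\bar z_{4j}}\Big)-\frac{\sigma s_{34}}{\bar z_{34}^2}~,
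\end{equation}
and the fermions
\begin{equation}\label{fer}
\frac{(k_3\cdot l_4)(l_3\cdot k_4)-(k_3\cdot k_4)(l_3\cdot l_4)}{\bar z_{34}^2}=\frac{\sigma s_{34}^2-c_{34}^2}{\bar z_{34}^2}~.
\end{equation}
The $c_{34}^2$ terms cancel between \eqref{bos} and \eqref{fer}. The ghosts give $\bar z_{12}\bar z_{14}\bar z_{24}/\bar z_{12}^2$, which is constant for our choice of positions. Setting $(z_1,z_3,z_4,z_2)=(0,z,1,\infty)$, we obtain \eqref{AR}.

The constant in \eqref{amp} is fixed by factorization, and is the same for all external states (see e.g. section 6.6 of \cite{Pol}). To find it, take four scalars, and treat $s_{13}$, $c_{13}$ and $c_{24}$ as generic. Near $z=0$, $\A_L$ contains the term $f_tz^{s_{13}-1}$, with $f_t$ as in section \ref{check}. Momentum conservation gives
\begin{equation}
\A_R\simeq c_{31}(c_{41}+c_{43})\,\bar z^{s_{13}-1}=-c_{13}c_{24}\,\bar z^{s_{13}-1}~.
\end{equation}
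Since $\int d^2z\,|z|^{2s_{13}-2}\simeq2\pi/s_{13}$, this region contributes to \eqref{amp}
\begin{equation}
\frac{g_s^2}{\alpha'}f_t\,\frac{c_{13}c_{24}}{s_{13}}=g_s^2f_t\,\frac{(p_1\I p_3)(p_2\I p_4)}{(p_1+p_3)^2}~.
\end{equation}
This is the exchange diagram built from \eqref{cubic}, as required. If $G$ is abelian or trivial, we define $g_s$ by \eqref{amp}.

\section{Picture changing}\label{appB}

Here we show that \eqref{res} does not depend on the positions of the picture changing operators, and that the amplitude for four parallel momenta vanishes.

The four-point function contains two picture changing operators of each type. A choice of their positions defines a closed right-moving one-form $\omega$ on the $z$ sphere, and the amplitude is proportional to $\int\A_Ldz\wedge\omega$. Different choices in different regions are joined by vertical integration \cite{Sen,SW}. Moving one operator from $y$ to $y'$ changes $\omega$ by $df$. Here $f$ is the right-moving correlator of the four unintegrated vertex operators, with that picture changing operator replaced by $\xi(y)-\xi(y')$ \cite{FMS}. The amplitude changes by the integrals $\oint\A_Lf\,dz$ around the three degenerations.

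In a channel with $s_{ij}\neq0$, these integrals are powers of the cutoff, and vanish by analytic continuation. Consider then a channel with $s_{ij}=0$, located at $z=0$. In $1+1$ dimensions, the momenta of the two external states on each side of it are parallel. Both choices obey the rule of section \ref{noncomp}, so $y$ and $y'$ lie on the same side of the neck.

We insert in the neck a complete set of right-moving states in the $(-1,-1)$ picture. As usual, the integral over the $U(1)$ modulus restricts them to neutral states annihilated by the zero mode of the $U(1)$ antighost. In this picture all oscillators raise the dimension. The lowest states are $\bar c\,e^{-\bar\varphi_+-\bar\varphi_-}e^{ik\cdot\bar X}$ and its image under $\bar c_0$, and they have dimension zero because $k^2=0$. Therefore $f$ is a power series in $\bar z$, whose constant term comes from these two states.

The side of the neck without $\xi$ contains two physical operators and one picture changing operator of each type. Ghost number conservation selects on it the physical state, and the resulting three-point function is $c_{ij}=0$. Hence $f=O(\bar z)$, and $\oint_{|z|=\epsilon}\A_Lf\,dz=O(\epsilon^2)$. The amplitude is unchanged. The same factorization shows that $\omega$ has no pole at $z=0$, in agreement with \eqref{F}.

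Now take all four momenta to be parallel. All three channels are then of the kind just discussed, and we must choose positions that obey the rule in each of them. The form $\omega$ is single valued, closed, and regular at $0$, $1$, $\infty$. Thus $\omega=dF$ for a function $F$ on the sphere, and the amplitude is proportional to
\begin{equation}\label{three}
\sum_{u=0,1,\infty}F(u)\Res_{z=u}\left(\A_Ldz\right).
\end{equation}
Since $f$ vanishes at the three points, the differences $F(u)-F(u')$ do not depend on the positions of the picture changing operators. They depend on the momenta only through $s_{ij}$ and $c_{ij}$, as all Wick contractions are built from $\eta$ and $\I$. These invariants vanish, so we can evaluate the differences at $k_i=0$, where the four right-moving operators are identical.

A cyclic permutation of three of the operators is even, and permutes the three degenerations cyclically. It follows that
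\begin{equation}
F(0)-F(1)=F(1)-F(\infty)=F(\infty)-F(0)~.
\end{equation}
These three numbers sum to zero, so each vanishes. Then \eqref{three} is proportional to the sum of the residues of the meromorphic form $\A_Ldz$, which is zero.

\end{document}
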